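% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200 \NoBlackBoxes

\def\P{\Bbb P}
\def\A{\Bbb A}
\def\C{\Bbb C}
\def\Z{\Bbb Z}
\def\w{\omega}

\topmatter
\title Rational plane curves with many quadruple points
\endtitle
\rightheadtext{Quadruple points}
\abstract We construct irreducible rational plane curves
of arbitrarily large degree $d$ with $d^2/48+O(d)$ ordinary
quadruple points and $O(d)$ other singular points.
We deduce that the least self-intersection of an irreducible
rational curve on a blowup of $\P^2$ in $r$ points
is $-4r+o(r)$, and that the infimum of the $H$-constants
of irreducible rational plane curves is exactly $-4$.
This answers a question of Harbourne and disproves a
conjecture of Dimca, Harbourne and Sticlaru.
The curves are given by explicit formulas.
\endabstract
\endtopmatter
\document

The bounded negativity conjecture asserts that on a smooth complex
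projective surface the self-intersections of irreducible curves
are bounded below. For blowups of the plane, it has been studied
over the last decade by means of the $H$-constants introduced in [B].
If $C\subset\P^2$ is a reduced singular curve of degree $d$ whose
singular points, infinitely near ones included, have multiplicities
$\mu_1,\dots,\mu_r$, one sets (cf. [PR], [DHS])
$$H(C)=\frac{d^2-\sum\mu_i^2}{r}.$$
Nodal rational curves have $H>-2$, with limit $-2$ as the degree grows,
and Harbourne [H] asked whether an irreducible curve can have $H\leq -2$.
Dimca, Harbourne and Sticlaru [DHS] formulated the negative answer
over $\C$ as a conjecture. As they show, it holds in degree at most 20,
and for rational curves with at most 9 singular points.

In this paper we show that the conjecture fails, already for rational
curves, and we find the correct constant for these: it is $-4$
(see Corollary 6 below). More precisely, for every fixed $g$ the least
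self-intersection of an irreducible curve of geometric genus at most $g$
on a blowup of $\P^2$ in $r$ points is $-4r+O(r^{3/4})$ (Theorem 4).
Thus the bound coming from the logarithmic Miyaoka--Yau inequality,
as in Hao's proof [Ha] of bounded negativity for curves of bounded genus,
is asymptotically attained by a single smooth rational curve.
Both results come from one sequence of curves, viz.
$$z\mapsto\big(\wp(nz)-\wp(z),\ \wp((n+1)z)-\wp(z)\big),$$
where $\wp$ is the Weierstrass function of a hexagonal lattice.
Off a fixed sextic and the line at infinity, such a curve cannot
pass twice through a point without passing through it four times
(Theorem 2). The bounded negativity conjecture itself, in which
the genus is unrestricted, is not addressed here.

For {\it reducible} curves, values of $H$ tending to $-4$ were obtained
by Roulleau [R] from arrangements of many elliptic curves, which
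go back to Hirzebruch [Hi] and Roulleau--Urz\'ua [RU].
For irreducible curves, it was proposed in [DHS] to look for rational
curves of high degree with only triple points, which would give
values tending to $-3$. Orevkov [O] has recently found such a curve
of degree 10; it has 12 triple points, so $H=-2/3$.
In positive characteristic there is no lower bound at all, even for
rational curves, by Cheng and van Dobben de Bruyn [CD].
Our proof rests on the linear relations among certain sections of the
elliptic surface $y^2=x^3+F(u)$, with $F$ a cubic.
These are the relations among the minimal vectors of its Mordell--Weil
lattice $D_4^*$ (cf. [OS]), and also those among the equations of the four
elliptic curves in Hirzebruch's example; we derive them directly.
The quadruple points are then counted by the Riemann--Hurwitz formula.

We work over $\C$ throughout, and all constants implied by the
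$O$ notation are absolute. Let us first recall the lower bound.
It depends on the following case of Miyaoka's inequality [M]:
if $C$ is a smooth curve on a smooth projective surface $X$ and some
positive multiple of $K_X+C$ is effective, then
$$(K_X+C)^2\leq 3\,(e(X)-e(C)),\tag 1$$
where $e$ denotes the topological Euler characteristic.
The next statement is known (cf. [Ha]). We include the argument
because the exact constant matters to us.

\proclaim{Theorem 0} Let $X$ be obtained from $\P^2$ by $r\geq 1$
successive blowups of points, and let $C\subset X$ be an irreducible
curve of geometric genus $g$. Then
$$C^2\geq -4r-2g+2.\tag 2$$
\endproclaim
\demo{Proof} Blowing up a singular point of $C$ does not increase
$C^2+4r$, so we may assume $C$ smooth. If $C$ maps to a point or a line
of $\P^2$, then $C^2\geq -r$ and (2) holds. So suppose that its image
has degree at least 2. Writing $K=K_X$, we have
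$$K^2=9-r,\qquad e(X)=r+3,\qquad K.C=2g-2-C^2.$$
If $2(K+C)$ is effective, (1) reads
$$5-r+4g-C^2\leq 3(r+1+2g),$$
which is (2). Otherwise $h^0(2(K+C))=0$, and also
$h^2(2(K+C))=h^0(-K-2C)=0$ because $-K-2C$ has negative degree on a
general line. Riemann--Roch then gives
$$0\geq 1+(K+C).(K+2C)=4-r+6g-C^2,$$
which implies (2).\qed\enddemo

Now to the construction. Let $\w=e^{2\pi i/3}$ and let $E$ be the
elliptic curve
$$y^2=x^3+1,$$
with origin $O$ at infinity. It is a $\Z[\w]$-module via
$\w(x,y)=(\w x,y)$. We uniformize $E$ so that $x=\wp$ and $y=\wp'/2$.
Set
$$T=\{P=(P_1,P_2,P_3)\in(E\setminus O)^3\ :\ P_1+P_2+P_3=O\}.$$
This is a smooth irreducible affine surface. With $x_i=x(P_i)$, define
$$\Phi:T\to\A^2,\qquad \Phi(P)=(x_2-x_1,\ x_3-x_1).$$
For $(h,k)\in\A^2$ put
$$\sigma=h+k,\qquad\tau=hk,\qquad F(u)=1-u(u-h)(u-k),$$
and let $U\subset\A^2$ be the open set where $F$ has three distinct
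roots. It is the complement of the sextic
$$\sigma^2\tau^2-4\tau^3-4\sigma^3+18\sigma\tau-27=0.\tag 3$$

Each $P\in T$ is cut out on $E$ by a unique nonvertical line.
Write this line as $y=\ell(u)$, where $u=x-c$ and $c=x_1$.
Then $\Phi(P)=(h,k)$ gives
$$\ell(u)^2=(u+c)^3+F(u),\qquad \deg\ell\leq 1.\tag 4$$
Conversely, a solution $(c,\ell)$ of (4) gives the point of
$\Phi^{-1}(h,k)$ with
$$P_i=(u_i+c,\ \ell(u_i)),\qquad (u_1,u_2,u_3)=(0,h,k).\tag 5$$
So the fibre is in bijection with the set of solutions of (4).
The right side of (4) equals
$$(3c+\sigma)u^2+(3c^2-\tau)u+c^3+1,$$
and this is a square if and only if $c$ is a root of
$$Q_{h,k}(c)=3c^4+4\sigma c^3+6\tau c^2+12c+4\sigma-\tau^2.\tag 6$$
In particular $x_1$ is integral over $\C[h,k]$. Hence so are all the
coordinates of the $P_i$, and $\Phi$ is finite.

If $(h,k)\in U$, every solution of (4) satisfies
$$\ell(-c)\neq 0,\tag 7$$
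since otherwise $(u+c)^2$ would divide $F$. As
$$Q_{h,k}'(c)=12F(-c)=12\,\ell(-c)^2,$$
the four roots of $Q_{h,k}$ are then distinct, and each gives two
solutions $(c,\pm\ell)$. Thus every fibre of $\Phi$ over $U$ consists
of 8 points, forming four pairs $\pm P$. Being a finite map of smooth
surfaces, $\Phi$ is therefore \'etale of degree 8 over $U$.
The essential point is that any two of the four pairs determine the
other two linearly, in the $\Z[\w]$-module $E^3$.

\proclaim{Proposition 1} Let $P,P'$ lie in the same fibre of $\Phi$
over $U$, with $P'\neq\pm P$. Then, after replacing $P'$ by $-P'$ if
necessary, this fibre consists of
$$\pm P,\quad \pm P',\quad \pm(\w P+\w^2P'),\quad
\pm(\w^2P-\w P').$$
\endproclaim
\demo{Proof} Consider the elliptic curve
$$\Cal E:\ y^2=x^3+F(u)$$
over $\C(u)$, with $\w$ acting as before. Call a point of $\Cal E$
{\it linear} if it has the form $(u+c,\ell(u))$ with $c\in\C$ and
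$\ell$ a polynomial of degree at most 1.
Since $F(0)=F(h)=F(k)=1$, specialization at $u=0,h,k$ is a
$\Z[\w]$-linear map $\Cal E(\C(u))\to E^3$. By (5), it takes the linear
points bijectively onto $\Phi^{-1}(h,k)$. So it is enough to prove the
corresponding assertion for linear points.

Let $S=(v,\ell)$ and $S'=(v',\ell')$ correspond to $P$ and $P'$, where
$v=u+c$, $v'=u+c'$ and $c\neq c'$. By (4),
$$(\ell-\ell')(\ell+\ell')=(c-c')(v-\w v')(v-\w^2v').$$
The right side has degree exactly 2 in $u$. Hence, after changing the
sign of $\ell'$ if necessary, there are constants $\kappa,\kappa'$ with
$$\ell-\ell'=\kappa(v-\w v'),\qquad \ell+\ell'=\kappa'(v-\w^2v').$$
The first equation says that the chord joining $S$ to $\w S'$ has the
constant slope $\kappa$. Therefore both coordinates of $S+\w S'$ are
polynomials of degree at most 1, and
$$x(S+\w S')=\kappa^2-v-\w v'=\w^2u+\text{const}.$$
Likewise the chord joining $S$ to $-\w^2S'$ has slope $\kappa'$, and
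$$x(S-\w^2S')={\kappa'}^2-v-\w^2v'=\w u+\text{const}.$$
Multiplying by $\w$ and $\w^2$ respectively, we see that
$$S''=\w S+\w^2S',\qquad S'''=\w^2S-\w S'$$
are linear.

It remains to see that $S,S',S'',S'''$ are distinct up to sign.
Using $1+\w+\w^2=0$, each of the equalities
$$S''=-S,\quad S''=-S',\quad S'''=-S,\quad S'''=S'$$
reduces to $S'=\pm S$, which is false. Each of the remaining ones,
$$S''=S,\quad S''=S',\quad S'''=S,\quad S'''=-S',\quad S''=\pm S''',$$
says that $(1-\w)S$ is a unit multiple of $S'$, or that $(1-\w)S'$ is
a unit multiple of $S$. But the chord joining $S$ to $-\w S$ has slope
$2\ell/((1-\w)v)$, which has a pole at $u=-c$ by (7).
So $x((1-\w)S)$ is not a polynomial, whereas every unit multiple of $S'$
has polynomial coordinates. The same applies with $S$ and $S'$
exchanged.\qed\enddemo

Fix now an integer $n\geq 2$ and put
$$m=n(n+1).$$
The embedding
$$\iota:E\to E^3,\qquad \iota(z)=(z,\ nz,\ -(n+1)z)$$
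has as its image a $\Z[\w]$-submodule $M$, and $M\cap T$ is defined in
$T$ by the equation $P_2-nP_1=O$. The composite $\Phi\circ\iota$ extends
to a morphism $\phi:E\to\P^2$, given in affine coordinates by
$$h=x(nz)-x(z),\qquad k=x((n+1)z)-x(z).\tag 8$$
Let $C_n$ be its image, and let $s_n$ be the number of singular points
of $C_n$ in $U$.

\proclaim{Theorem 2} (i) $C_n$ is an irreducible rational curve of
degree $2m$, with at most $26m$ singular points outside $U$.\par
(ii) Every singular point of $C_n$ in $U$ is a quadruple point with four
smooth branches, and all but at most $156m$ of them are ordinary.\par
(iii) We have
$$\frac{m(m-38)}{12}\leq s_n\leq\frac{m(m+1)}{12}.\tag 9$$
\endproclaim
\demo{Proof} Let $A$ and $B$ be the sets of nonzero $n$-torsion and
$(n+1)$-torsion points of $E$. They are disjoint, and
$$|A|=n^2-1,\qquad |B|=(n+1)^2-1,\qquad 1+|A|+|B|=2m.$$
The functions (8) are regular off $\{O\}\cup A\cup B$.
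Near a point $\zeta$ of this set write $z=\zeta+t$, with $t$ the
uniformizing variable. We find
$$\alignedat2
\zeta=O:&\quad h=(n^{-2}-1)t^{-2}+\cdots,
&&\quad k=((n+1)^{-2}-1)t^{-2}+\cdots;\\
\zeta\in A:&\quad h=n^{-2}t^{-2}+\cdots,
&&\quad k=n\wp'(\zeta)t+\cdots;\\
\zeta\in B:&\quad h=-(n+1)\wp'(\zeta)t+\cdots,
&&\quad k=(n+1)^{-2}t^{-2}+\cdots.
\endalignedat\tag 10$$
Thus the line at infinity pulls back to a divisor of degree $4m$ on $E$.
Since $\phi$ is even, it factors through a map
$$f:\P^1=E/\pm1\to\P^2,$$
under which lines pull back to divisors of degree $2m$.
By (10), $A$ and $B$ map to the points at infinity on the two coordinate
axes, and $O$ maps to a third point at infinity. This last point has
a single preimage under $f$, and $f$ is an immersion there, as $t^2$ is
a local parameter on $\P^1$. So $f$ is birational onto $C_n$, and
$\deg C_n=2m\geq12$. In particular $C_n$ is not contained in the
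sextic (3). Setting $W=\phi^{-1}(U)$, we get
$$|E\setminus W|\leq 2m+6\cdot 4m=26m.\tag 11$$
This proves (i).

As $\Phi$ is \'etale over $U$, the branches of $C_n$ at a point $q\in U$
are smooth, and they correspond to those pairs $\pm P$ in $\Phi^{-1}(q)$
which lie in $M$. If two pairs lie in $M$, then all four do, by
Proposition 1. This proves the first assertion of (ii).

To count these points, form the fibre product
$$W\times_UT=\{(z,P)\in W\times T:\ \Phi(P)=\phi(z)\}.$$
It is \'etale of degree 8 over $W$. Let $\Gamma^+$ be its smooth
completion. It splits as
$$\Gamma^+=\Gamma\sqcup E\sqcup E,$$
where the two copies of $E$ are given by $P=\pm\iota(z)$. The curve
$\Gamma$, which we do not assume connected, has degree 6 over $E$.
Let $\Gamma^0\subset\Gamma$ be the part over $W$.
The components $P_i$ of $P$ extend to morphisms
$$p_i:\Gamma^+\to E,\qquad p_1+p_2+p_3=O,$$
and we set
$$\gamma=p_2-np_1.$$
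A point $(z,P)\in\Gamma^0$ is a zero of $\gamma$ precisely when $P\in M$,
that is, when $P$ gives a second branch of $C_n$ at $\phi(z)$.
At each quadruple point there are 8 choices of $z$ and then 6 of $P$, so
$$48s_n=|\gamma^{-1}(O)\cap\Gamma^0|.\tag 12$$
In particular $\gamma$ is not identically $O$ on any component of
$\Gamma$. It is identically $O$ on the two copies of $E$.
By the degree of a morphism $\Gamma^+\to E$ we shall mean the sum of its
degrees on the components, a constant map having degree 0.

\proclaim{Lemma 3} The degree of $\gamma$ is $4m(m+1)$.\endproclaim
\demo{Proof} We first compute $\deg p_i$, which is half the number of
poles of $x\circ p_i$. On the 8 sheets of $\Gamma^+$, the function
$x\circ p_1$ takes as its values the four roots of $Q_{h,k}$, each twice.
By symmetry, the same holds for $x\circ p_2$ with $Q_{-h,k-h}$, and for
$x\circ p_3$ with $Q_{-k,h-k}$. Hence $\deg p_i$ is the sum, over all
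$\zeta\in E$, of the pole orders of the four roots of the $i$th quartic,
expanded as Puiseux series in $t$.

For a polynomial with constant leading coefficient, the Newton polygon
shows that the sum of the pole orders of the roots is the largest pole
order of a coefficient. By (6), this number for $Q_{h',k'}$ is 8 if both
$h'$ and $k'$ have double poles. It is 2 if one of them has a double pole
and the other vanishes. According to (10), the contributions to
$(\deg p_1,\deg p_2,\deg p_3)$ are therefore $(8,8,8)$ at $O$,
$(2,8,2)$ at each point of $A$, and $(2,2,8)$ at each point of $B$.
Adding up,
$$\deg p_1=4m+6,\quad \deg p_2=4m+6n^2,\quad
\deg p_3=4m+6(n+1)^2.$$

Now degree is a quadratic form on the group of morphisms
$p:\Gamma^+\to E$. Indeed it is a fixed multiple of
$\int p^*dt\wedge\overline{p^*dt}$, and $p^*dt$ is additive in $p$.
Since $\deg(p_1+p_2)=\deg p_3$, it follows that
$$\deg\gamma=n(n+1)\deg p_1+(n+1)\deg p_2-n\deg p_3=4m(m+1).\qed$$
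\enddemo

Returning to the theorem, let $\rho=\sum(2g_j-2)$, where the $g_j$ are
the genera of the components of $\Gamma$. Every component dominates $E$,
so every term is nonnegative. Riemann--Hurwitz for the projection
$\Gamma\to E$, which is unramified over $W$, gives
$$\rho+|\Gamma\setminus\Gamma^0|=6\,|E\setminus W|\leq156m.\tag 13$$
Applied to $\gamma$, the same formula shows that the total ramification
of $\gamma$, on the components where it is nonconstant, is at most $\rho$.
Consequently
$$\deg\gamma-\rho-|\Gamma\setminus\Gamma^0|\ \leq\
|\gamma^{-1}(O)\cap\Gamma^0|\ \leq\ \deg\gamma.$$
Together with (12), (13) and Lemma 3, this yields (9).

Lastly, let $(z,P)\in\Gamma^0$ be a zero of $\gamma$, and let $\psi$ be
the local analytic inverse of $\Phi$ taking $q=\phi(z)$ to $P$.
The map $P_2-nP_1:T\to E$ is a submersion, so its composite with $\psi$
is a reduced local equation for the branch of $C_n$ at $q$ given by $P$.
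Near $(z,P)$, the map $\gamma$ is the restriction of this equation to the
branch given by $z$. So the two branches are tangent only if $\gamma$ is
ramified at $(z,P)$. Hence at most $\rho\leq156m$ of our quadruple points
fail to be ordinary.\qed\enddemo

With these curves in hand we can show that Theorem 0 is asymptotically
sharp. Denote by $b_g(r)$ the least value of $C^2$, where $C$ ranges over
the irreducible curves of geometric genus at most $g$ on all blowups of
$\P^2$ in $r\geq1$ distinct points.

\proclaim{Theorem 4} For all $g\geq0$ we have
$$-4r-2g+2\ \leq\ b_g(r)\ \leq\ -4r+O(r^{3/4}).\tag 14$$
The upper bound is realized by smooth rational curves, and for infinitely
many $r$ it holds with $O(r^{1/2})$ in place of $O(r^{3/4})$.
\endproclaim
\demo{Proof} The lower bound is Theorem 0. For the upper bound we resolve
the singularities of $C_n$, starting at infinity.

Let $a_1$ be the point at infinity on the line $k=0$, with local
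coordinates $(1/h,\ k/h)$. The branches of $C_n$ at $a_1$ correspond to
$A/\pm1$. If $\zeta\in A$ and $2\zeta\neq O$, then $\wp'(\zeta)\neq0$,
and by (10) the two coordinates vanish to orders 2 and 3.
So the branch is an ordinary cusp with tangent line $k=0$.
All these cusps pass, with multiplicities $2,1,1$, through the same three
points $a_1,a_2,a_3$. Here $a_2$ is the direction of the line $k=0$ at
$a_1$, and $a_3$ is the point where the two exceptional curves meet after
$a_1$ and $a_2$ are blown up. The 2-torsion points in $A$ give at most
three further branches, and these are smooth. Hence the multiplicities of
$C_n$ at $a_1,a_2,a_3$ are
$$n^2+O(1),\qquad \tfrac12n^2+O(1),\qquad \tfrac12n^2+O(1).$$
The same holds at the point at infinity on $h=0$, with $n+1$ in place
of $n$.

Let $X_0$ be the blowup of $\P^2$ in these six points, and let $D$ be the
proper transform of $C_n$. As $n^4+(n+1)^4=2m^2+4m+1$, we have
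$$D^2=4m^2-\tfrac32\big(n^4+(n+1)^4\big)+O(m)=m^2+O(m).$$
Clearly $K_{X_0}.D=O(m)$, so the arithmetic genus is
$$p_a(D)=\tfrac12m^2+O(m).\tag 15$$

Next blow up the ordinary quadruple points in $U$. By Theorem 2 there
are $m^2/12+O(m)$ of them, and each lowers the self-intersection by 16
and the arithmetic genus by 6. The resulting curve thus has
self-intersection $-m^2/3+O(m)$ and arithmetic genus $O(m)$.
Blowing up any singular point lowers both numbers, so $O(m)$ further
blowups make the curve smooth. We arrive at a smooth rational curve $C$
with
$$C^2\leq-\tfrac13m^2+O(m),\tag 16$$
on a surface $X$ obtained from $\P^2$ by $m^2/12+O(m)$ blowups.
Only $O(m)$ of the centres are infinitely near points. These can be
removed by the classical device of quadratic transformations, due to
M. Noether.

\proclaim{Lemma 5} Let $X\to\P^2$ be a composite of point blowups, $j$ of
them with infinitely near centres, and let $C\subset X$ be a curve.
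Then after at most $2j$ further blowups, at points off $C$, the surface
becomes isomorphic to a blowup of $\P^2$ in distinct points.
\endproclaim
\demo{Proof} Suppose $j>0$, and let $p\in\P^2$ be a centre over which
there lies another centre. Choose general points $q,q'\in\P^2$.
Let $X_1$ be the blowup of $X$ at $q,q'$, and $Y$ the blowup of $\P^2$
at $p,q,q'$. The morphism $X_1\to Y$ is an isomorphism near the proper
transforms of the lines $pq$, $pq'$, $qq'$. Contracting these three
curves gives a new morphism $X_1\to\P^2$. Its three new centres are
distinct actual points of the plane. The old actual centres other than
$p$ remain actual, and the centres in the first neighbourhood of $p$
become actual. So $j$ has decreased, and we conclude by
induction.\qed\enddemo

By Lemma 5, the curve $C$ lies, with the same self-intersection, on a
blowup $X'$ of $\P^2$ in
$$r_n=\tfrac1{12}m^2+O(m)$$
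distinct points. Then (16) becomes
$$C^2\leq-4r_n+O(r_n^{1/2}).\tag 17$$
For an arbitrary large $r$, take the largest $n$ with $r_n\leq r$.
Since $r_n=n^4/12+O(n^3)$, we have $r-r_n=O(r^{3/4})$. Blowing up $r-r_n$
general points of $X'$ now gives (14).\qed\enddemo

The statement about $H$-constants follows readily. Some authors define
$H(C)$ using only the actual singular points of $C$; this makes no
difference to the infimum.

\proclaim{Corollary 6} The infimum of $H(C)$ over all singular
irreducible rational plane curves is $-4$, and it is not attained.
This holds whether or not infinitely near points are counted.
Counting them, we have
$$H(C_n)=-4+O(n^{-2}),$$
and $H(C_n)<-2$ for every $n\geq9$.
\endproclaim
\demo{Proof} In either convention, Theorem 0 gives $H(C)\geq-4+2/r>-4$,
where $r$ is the number of points counted.

For large $n$, the surface $X$ in the last proof is obtained by blowing
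up exactly the singular points of $C_n$, infinitely near ones included.
So (16) gives $H(C_n)\leq-4+O(1/m)$.

For the other convention, let $C'$ be the image of $C$ under
$X'\to\P^2$. For large $n$ it is a singular curve, by (17).
Its singular points are among the $r_n$ distinct centres; let $s$ be
their number. At the other centres $C'$ has multiplicity at most 1.
As $C^2+r_n<0$ and $s\leq r_n$, we get
$$H(C')\leq\frac{C^2+r_n-s}{s}\leq\frac{C^2}{r_n}\leq-4+O(1/m).$$

Finally, for a rational curve $C$ of degree $d$, adjunction gives
$$rH(C)=3d-2-\sum\mu_i.\tag 18$$
So $H(C)<-2$ if and only if $\sum(\mu_i-2)>3d-2$. For $C_n$ this holds
as soon as $s_n\geq3m$, which by (9) is the case when $m\geq74$,
i.e. when $n\geq9$.\qed\enddemo

Note that (2) and (18) give $\sum(\mu_i-4)\leq3d-4$ for every singular
irreducible rational plane curve. So if the number of singular points
grows faster than the degree, their average multiplicity is at most
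$4+o(1)$. In this sense the multiplicity 4 in Theorem 2 cannot be raised.
Note also that for the pairs $(X',C)$ above we have, by (2) and (17),
$$(K_{X'}+C)^2=5-r_n-C^2=3r_n+O(r_n^{1/2}),\qquad
e(X')-e(C)=r_n+1.$$
So the constant 3 in (1) is optimal even for the complement of one smooth
rational curve in a rational surface.

\remark{Check} At $(h,k)=(0,0)$ the quartic (6) is $3c^4+12c$, the
3-division polynomial of $E$. The fibre of $\Phi$ there consists of the
8 triples $(\zeta,\zeta,\zeta)$ with $\zeta$ of order 3. All of them lie
in $M$ if $n\equiv1\pmod 3$, and none does otherwise, in agreement with
Theorem 2. In the first case the four branches have the common tangent
direction $(n-1,\ -n-2)$, so non-ordinary quadruple points do occur.
As a check on the leading coefficient in (9), the quadruple points
contribute $6s_n=m^2/2+O(m)$ to the arithmetic genus. This matches (15),
which was computed from the branches at infinity without using
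Proposition 1 or Lemma 3.
\endremark

\Refs\widestnumber\key{DHS}
\ref\key B\by Th. Bauer, S. Di Rocco, B. Harbourne, J. Huizenga,
A. Lundman, P. Pokora and T. Szemberg
\paper Bounded negativity and arrangements of lines
\jour Int. Math. Res. Not.\yr 2015\pages 9456--9471\endref
\ref\key CD\by R. Cheng and R. van Dobben de Bruyn
\paper Unbounded negativity on rational surfaces in positive
characteristic\jour J. reine angew. Math.\vol 783\yr 2022
\pages 217--226\endref
\ref\key DHS\by A. Dimca, B. Harbourne and G. Sticlaru
\paper On the Bounded Negativity Conjecture and singular plane curves
\jour Mosc. Math. J.\vol 22\yr 2022\finalinfo arXiv:2101.07187\endref
\ref\key H\by B. Harbourne
\paper Asymptotics of linear systems, with connections to line
arrangements\jour arXiv:1705.09946\endref
\ref\key Ha\by F. Hao\paper Weak bounded negativity conjecture
\jour Proc. Amer. Math. Soc.\vol 147\yr 2019\pages 3233--3238\endref
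\ref\key Hi\by F. Hirzebruch
\paper Chern numbers of algebraic surfaces: an example
\jour Math. Ann.\vol 266\yr 1984\pages 351--356\endref
\ref\key M\by Y. Miyaoka
\paper The maximal number of quotient singularities on surfaces with
given numerical invariants\jour Math. Ann.\vol 268\yr 1984
\pages 159--171\endref
\ref\key O\by S. Yu. Orevkov
\paper On curves of degree 10 with 12 triple points
\jour arXiv:2601.07809\endref
\ref\key OS\by K. Oguiso and T. Shioda
\paper The Mordell--Weil lattice of a rational elliptic surface
\jour Comment. Math. Univ. St. Pauli\vol 40\yr 1991\pages 83--99\endref
\ref\key PR\by P. Pokora and J. Ro\'e
\paper Harbourne constants, pull-back clusters and ramified morphisms
\jour Results Math.\vol 74\yr 2019\endref
\ref\key R\by X. Roulleau
\paper Bounded negativity, Miyaoka--Sakai inequality, and elliptic curve
configurations\jour Int. Math. Res. Not.\yr 2017\pages 2480--2496\endref
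\ref\key RU\by X. Roulleau and G. Urz\'ua
\paper Chern slopes of simply connected complex surfaces of general type
are dense in $[2,3]$\jour Ann. of Math.\vol 182\yr 2015
\pages 287--306\endref
\endRefs
\enddocument
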